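\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cala}{\mathcal{A}}

\title{Normal Binary Hierarchical Models in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the normal binary hierarchical models with at most three-way interactions. A simplicial complex of dimension at most two gives a normal model if and only if its $1$-skeleton has treewidth at most three and each of its $K_4$ minors carries at least two triangles. Equivalently, it avoids sixteen explicit minors, or its marginal semigroup has no hole of sample size at most eight. The main step is a rounding theorem for contingency tables, proved with generalized polymatroids. We also show that in each fixed dimension, with any numbers of levels, normal models have bounded treewidth.
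\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex $\calc$ on a ground set $V$ and a vector $\bfd\in\zz_{\ge2}^V$ specify a hierarchical model for contingency tables in which the variable $v$ has $d_v$ levels. Its design matrix $\cala_{\calc,\bfd}$ sends a table to its marginals on the faces of $\calc$. The model is \emph{binary} if every $d_v$ equals $2$.

\begin{defn}
An integer matrix $A$ is \emph{normal} if $\nn A=\zz A\cap\rr_{\ge0}A$. A complex $\calc$ is \emph{normal} if the design matrix of its binary model is normal.
\end{defn}

For a hierarchical model, normality means that integer marginals which come from a nonnegative real table also come from a table of counts. Linear programming then decides whether given marginals are those of a data set. Normality is also the hypothesis that makes the construction of Markov bases by toric fiber products practical \cite{RS}.

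Sullivant \cite{Sul} asked which hierarchical models are normal, and he proved that a graph is normal exactly when it has no $K_4$ minor. Bernstein and Sullivant \cite{BSuni} classified the unimodular binary models as a first step towards this problem, and Bernstein and O'Neill \cite{BO} extended that classification to all $\bfd$. The unimodular classification settles normality for complexes with a facet that omits a single vertex \cite{BSnormal}. Boundaries of simplices are settled in \cite{OH,BHIKS}. Bernstein and Sullivant \cite{BSnormal} also determined by computer the normal complexes on at most six vertices. They found two infinite families of minimally non-normal complexes and many further examples. To our knowledge, graphs have remained the only dimension with a complete answer.

Our main result, Theorem \ref{main}, is the complete answer in dimension two. It covers all binary models with at most three-way interactions, on any number of variables. Here a minor of a complex is obtained by deleting vertices and contracting edges.

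\begin{quote}
\emph{A complex of dimension at most two is normal if and only if its $1$-skeleton has treewidth at most three and every minor with $1$-skeleton $K_4$ has at least two triangles.}
\end{quote}

For a complex without triangles this is Sullivant's theorem. We also show that there are exactly sixteen excluded minors, and that a non-normal complex always has a hole of sample size at most eight, however many variables there are. As consequences, normality in dimension two can be recognized in linear time, and a question in \cite{Sul} about removing a facet has a positive answer in this dimension.

The sixteen excluded minors have at most six vertices, so they lie within the range of the computations in \cite{BSnormal}. The substance of the theorem is that there are no others. Our proofs do not use a computer. Like Sullivant, we embed the $1$-skeleton in a chordal graph and look for integer values of the missing marginals. For graphs these can be chosen one at a time. In dimension two they interact, and we keep track of them with the generalized polymatroids of Frank and Tardos \cite{FT}.

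The paper is organized as follows. Section \ref{sec:prelim} fixes notation for tables and minors. Section \ref{sec:constr} gives the constructions of integer tables that we use. Section \ref{sec:avoid} lists the excluded minors and their holes, and Section \ref{sec:skel} bounds the treewidth of a complex that avoids them. Section \ref{sec:main} proves the rounding theorem and the main theorem. We do not classify normal models of higher dimension or with non-binary variables, but Section \ref{sec:non} proves that their treewidth is bounded in terms of the dimension.

\section{Preliminaries on Hierarchical Models and Normality}\label{sec:prelim}

We assume that every element of $V$ is a face of $\calc$, since a vertex in no face only repeats columns of the design matrix. The $1$-skeleton of $\calc$ is denoted by $G$. A \emph{triangle} always means a face with three vertices. We often write $abc$ for $\{a,b,c\}$.

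A \emph{table} on $V$ is a function $u:\{0,1\}^V\to\rr_{\ge0}$. We think of an integer table as a multiset of \emph{records}, and we use the name of a vertex for the corresponding coordinate. For $F\subseteq V$, let $u_F$ be the marginal of $u$ on $F$, and let $t_F(u)$ be the total weight of the cells in which all coordinates in $F$ equal $1$. Thus $t_\emptyset(u)$ is the \emph{sample size}. For $f\notin F$, we write $t_F^{f=i}(u)$ for the part of $t_F(u)$ that comes from cells with $f=i$. For $z\notin Q$, the \emph{$z$-slice of $u$ over $Q$} is the marginal on $Q$ of the part of $u$ with $z=1$.

The marginal $u_F$ and the numbers $t_{F'}(u)$, $F'\subseteq F$, are integer linear combinations of each other. The map $u\mapsto(t_F(u))_{F\subseteq V}$ is unitriangular, so any integers $(t_F)_{F\in\calc}$ come from an integer array, possibly with negative entries. Hence $\calc$ is normal if and only if it has no hole in the following sense.

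\begin{defn}
A table $u$ gives a \emph{hole} of $\calc$ if its marginals on the faces of $\calc$ are integral and no integer table has the same marginals.
\end{defn}

\begin{defn}
Choose disjoint nonempty subsets of $V$, each connected in $G$. The corresponding \emph{minor} of $\calc$ has these subsets as its vertices, and a collection of them is a face if some face of $\calc$ meets each of them.
\end{defn}

Equivalently, a minor is obtained by deleting vertices and contracting edges, as in \cite{Sul}. This differs from the notion in \cite{BSuni}, which uses links in place of contractions. Edges and triangles cannot be deleted on their own. The next two facts are from \cite{Sul}.

\begin{prop}\label{minor}
If a minor of $\calc$ has a hole, then $\calc$ has a hole of the same sample size.
\end{prop}

\begin{proof}
Extend the table by setting deleted coordinates to $0$ and making coordinates in the same subset equal. The marginals on faces of $\calc$ are integral. The vertex and edge marginals force every table with these marginals to satisfy the same equations, so such a table comes from a table on the minor.
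\end{proof}

\begin{prop}\label{glue}
Two tables on $V_1$ and $V_2$ with the same marginal on $V_1\cap V_2$ are the marginals of a table on $V_1\cup V_2$. If both are integral, this table can be chosen integral.
\end{prop}

\begin{proof}
Over each cell of $V_1\cap V_2$, choose a nonnegative matrix with the given row and column sums.
\end{proof}

We refer to Proposition \ref{glue} as \emph{gluing}.

\section{Constructions of Integer Tables}\label{sec:constr}

An integer $\tau$ is a \emph{rounding} of a real number $t$ if $|\tau-t|<1$. The only rounding of an integer is that integer. We write $[t]$ for the interval from $\lfloor t\rfloor$ to $\lceil t\rceil$, and $|x|$ for the sum of the entries of a vector $x$. A \emph{box} in $\rr^E$ is defined by integer lower and upper bounds on the coordinates, and a \emph{plank} by integer lower and upper bounds on $|x|$. A surjection $\pi:E\to E'$ induces an \emph{aggregation} $\pi:\rr^E\to\rr^{E'}$ that sums over fibers. Taking a marginal is an example.

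\begin{defn}
A \emph{g-polytope} is a nonempty bounded integral generalized polymatroid. That is, it has the form
\[
\Big\{x\in\rr^E:\ \alpha(X)\le\sum_{e\in X}x_e\le\beta(X)\text{ for all }X\subseteq E\Big\},
\]
where $-\alpha$ and $\beta$ are integer-valued submodular functions that vanish on $\emptyset$ and satisfy $\beta(X)-\alpha(Y)\ge\beta(X\setminus Y)-\alpha(Y\setminus X)$.
\end{defn}

We use the following standard facts; see \cite{FT} or \cite[Ch.~14]{Frank}.

\begin{prop}\label{gpoly}
\leavevmode
\begin{enumerate}
\item Boxes are g-polytopes. The class of g-polytopes is closed under direct products, negation, Minkowski sums, and nonempty intersection with a box or a plank.
\item An aggregation $\pi(P)$ of a g-polytope is a g-polytope, and each of its integer points is the image of an integer point of $P$.
\item The intersection of two g-polytopes has integer vertices.
\item Let $p\le q$ be integer vectors. If a g-polytope contains a point $\ge p$ and a point $\le q$, then it contains an integer point between $p$ and $q$.
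\end{enumerate}
\end{prop}

A g-polytope in $\rr^2$ is the intersection of a box and a plank. So in $\rr^2$ any nonempty finite intersection of g-polytopes is a g-polytope.

\begin{lemma}\label{step}
Let $B\subseteq\rr^E$ be a box, let $\pi$ and $\pi'$ be aggregations of $\rr^E$, and let $P$ be a g-polytope. If $X=\{x\in B:\pi(x)\in P\}$ is nonempty, then it is a g-polytope. Hence $\pi'(X)$ is a g-polytope whose integer points lift to integer points of $X$.
\end{lemma}

\begin{proof}
Embed $P$ in $\rr^E$ by choosing one element in each fiber of $\pi$. Let $R$ be the set of vectors in a large box that sum to zero on each fiber. It is a product of g-polytopes, and $X=(P+R)\cap B$.
\end{proof}

The next lemma passes from the slice of one vertex to the slice of another.

\begin{lemma}\label{pivot}
Let $u$ be a table on $Q\cup\{z,v\}$ for which $m=u_Q$, $t_z(u)$ and $t_v(u)$ are integral. Let $P\subseteq\{x:0\le x\le m,\ |x|=t_v(u)\}$ be a g-polytope containing the $v$-slice of $u$ over $Q$. Call an integer table $w$ \emph{acceptable} if $w_Q=m$, $t_z(w)=t_z(u)$, the $v$-slice of $w$ is in $P$, and $t_{zv}(w)$ is a rounding of $t_{zv}(u)$.
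\begin{enumerate}
\item There is a g-polytope that contains the $z$-slice of $u$ over $Q$ and whose integer points are $z$-slices of acceptable tables.
\item Let $P'$ be a g-polytope containing the $z$-slice of $u$ over $Q$, and let $\tau$ be a rounding of $t_{zv}(u)$. Then some acceptable table has its $z$-slice in $P'$ and has $t_{zv}=\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a g-polytope $X$ of nonnegative vectors, let $X^\downarrow$ be the set of nonnegative vectors lying below a point of $X$. It is obtained by adding a box and intersecting with a box, so it is a g-polytope. Therefore so is
\[
R=\{(p,q):\ p\in P^\downarrow,\ |p|\in[t_{zv}(u)],\ q\in(m-P)^\downarrow\}.
\]
Put $Y=\{y:0\le y\le m,\ |y|=t_z(u)\}$. The parts of $u$ with $(z,v)=(1,1)$ and $(1,0)$ form a point $(p,q)\in R$ with $p+q\in Y$.

Conversely, let $(p,q)\in R$ be integral with $p+q\in Y$. By Proposition \ref{gpoly}(4) there is an integer $x\in P$ with $p\le x\le m-q$. The vectors $p$, $q$, $x-p$ and $m-x-q$, placed at $(z,v)=(1,1),(1,0),(0,1)$ and $(0,0)$, form an acceptable table with $z$-slice $p+q$ and $t_{zv}=|p|$.

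For (1), aggregate $R$ by $(p,q)\mapsto p+q$ and intersect with $Y$. For (2), the set $\{(p,q)\in R:p+q\in P'\cap Y\}$ has integer vertices by Lemma \ref{step} and Proposition \ref{gpoly}(3). On this set $|p|$ stays in $[t_{zv}(u)]$ and takes the value $t_{zv}(u)$. So $|p|=\tau$ at some vertex.
\end{proof}

\begin{cor}\label{series}
Let $u$ be a table on $\{a,b,v\}$ with integral one-way marginals, and let $\tau$ be a rounding of $t_{ab}(u)$. Some integer table with the same one-way marginals has $t_{ab}=\tau$ and rounds $t_{av}(u)$ and $t_{bv}(u)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{pivot}(2) to the pair $a,b$ over $Q=\{v\}$. For $s\in\{a,b\}$ use the segment of vectors $(t_s(u)-r,\,r)$ with $r\in[t_{sv}(u)]$.
\end{proof}

The last construction moves a slice across a pair $bv$ whose marginal is not prescribed exactly.

\begin{lemma}\label{across}
Let $u$ be a table on $\{z,b,c,v\}$ with $u_{bc}$ and $u_{vc}$ integral, and let $P$ be a g-polytope containing its $z$-slice over $vc$. Then there is a g-polytope containing the $z$-slice of $u$ over $bc$, each integer point of which is the $z$-slice of an integer table $w$ such that
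\begin{enumerate}
\item $w_{bc}=u_{bc}$ and $w_{vc}=u_{vc}$,
\item the $z$-slice of $w$ over $vc$ is in $P$, and
\item $t_{bv}^{c=i}(w)$ is a rounding of $t_{bv}^{c=i}(u)$ for $i=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $c=i$, the $2\times2$ table of $b$ and $v$ has integer margins. Write it as $n+\varphi$, where $n$ is its entrywise floor. Either $\varphi=0$ or all margins of $\varphi$ equal $1$. Introduce a binary variable $s$ that is $0$ on the part of $n$ with $b=0$, and $1$ on the rest of $n$ and on $\varphi$. By gluing we extend $u$ to include $s$. The marginals $u_{vcs}$ and $u_{bcs}$ are integral.

Consider any integer table with these two marginals, and fix $c=i$. The records with $s=0$ all have $b=0$, and $n_{00}$ of them have $v=0$. At most one record with $s=1$ has $b=0$, and none does if $\varphi=0$. So the entry at $(b,v)=(0,0)$ is a rounding of that of $u$. As the margins are fixed, (3) holds.

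Now apply Lemma \ref{step} with the box $0\le x\le u_{vcs}$ to pass from $z$-slices over $vc$ to $z$-slices over $cs$. Apply it again with the box $0\le x\le u_{bcs}$ to pass to $z$-slices over $bc$. An integer point of the resulting g-polytope lifts to integer tables on $zvcs$ and $zbcs$ that agree on $zcs$. Glue them and sum over $s$.
\end{proof}

\section{$\gamma$-avoiding Simplicial Complexes}\label{sec:avoid}

We now list the excluded minors.

\begin{prop}\label{bad}
Each of the following sixteen complexes of dimension at most two has a hole of sample size $4$ or $8$:
\begin{enumerate}
\item the two complexes with $1$-skeleton $K_4$ and at most one triangle;
\item the eleven complexes with $1$-skeleton $K_5$ in which every four vertices contain at least two triangles;
\item the boundary of the octahedron, with no triangle, one triangle, or two opposite triangles removed.
\end{enumerate}
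\end{prop}

\begin{proof}
In each case $u$ has the value $1/2$ on the stated cells and $0$ elsewhere. Sums of coordinates are taken modulo $2$. A marginal that omits a free coordinate is integral, and we check the others below. We suppose that $w$ is an integer table with the same marginals and derive a contradiction.

(1) Call the vertices $a,b,c,z$, where $abc$ is the triangle if there is one. Take the cells with $a+b+c=0$ and $z$ free. Every entry of every edge marginal is $1$. So $w$ has four records, and its four coordinates, written with entries $\pm1$, are orthogonal to each other and to the all-ones vector. This is impossible in $\rr^4$.

(2) Let $H$ be the graph of pairs whose complementary triples are not faces. The hypothesis says that $H$ has maximum degree at most two, and there are eleven such graphs on five vertices. Either $H$ is bipartite, or it has a $3$-cycle, or it is a $5$-cycle.

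If $H$ is bipartite, it is a union of paths and even cycles, so it has color classes $abc$ and $xy$. Then $abc$, $xya$, $xyb$ and $xyc$ are triangles. Take the cells with $a+b+c=0$ and $x,y$ free. The marginals on $xya$, $xyb$ and $xyc$ have all entries $1$. Hence $w$ has two records with $x=y=0$, and they differ in each of $a,b,c$. They cannot both satisfy $a+b+c=0$, as the marginal on $abc$ requires.

Suppose that $H$ has a $3$-cycle $abc$, with remaining vertices $x,y$. Then $xy$ is a facet, and each of $x,y$ forms a triangle with each pair in $abc$. Take the cells in which $x$ is the majority of $a,b,c$ and $y$ is free. Then $t_{xy}(u)=2$, and the marginals on triangles containing $y$ have all entries $1$. Two arrays on $abc$ with equal two-way marginals differ by a multiple of $(-1)^{a+b+c}$. For each value of $x$, the table of $a,b,c$ in $u$ vanishes at an even cell and at an odd cell, so $w_{xabc}=u_{xabc}$. Likewise the $y$-slice of $w$ over $abc$ consists of the four even cells or the four odd cells. So $t_{xy}(w)$ is $3$ or $1$, a contradiction.

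If $H$ is a $5$-cycle, the triangles can be labeled $zab$, $zbc$, $zcd$, $abd$, $acd$. Take the cells with
\begin{equation}\label{twist}
a+d=bc
\end{equation}
and $z$ free. The marginals on $zab$, $zbc$ and $zcd$ have all entries $1$. By the marginals on $abd$ and $acd$, exactly two records of $w$ have $a\ne d$, and both have $b=c=1$. Since $t_{bc}(w)=2$, all records satisfy \eqref{twist}. Summing \eqref{twist} over the records with $z=1$ gives $t_{za}+t_{zd}\equiv t_{zbc}\pmod 2$. This reads $2+2\equiv1$.

(3) Suppose first that a triangle $zad$ has been removed. Let $z'$ be opposite to $z$, and let $a,b,c,d$ be the equator in cyclic order. Then $zab$, $zbc$, $zcd$ and $z'ad$ are triangles. Take the cells with $z'=a+d=bc$ and $z$ free. The marginals involving $z$ are as in the previous paragraph. Every record of $w$ satisfies $z'=a+d$, $z'\le b$ and $z'\le c$. Since $t_{z'}=t_{bc}$, it also satisfies $z'=bc$. So \eqref{twist} holds and we get the same contradiction.

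For the full octahedron, let $a',b',c'$ be opposite to $a,b,c$. Take the cells with $a+b+c=a'+b'+c'=0$. The marginals on $abc$ and $a'b'c'$ are $2$ on even cells and $0$ on odd cells, and those on the other six triangles have all entries $1$. So $w$ has two records with $a=b=c=0$, and they differ in each of $a',b',c'$. They cannot both satisfy $a'+b'+c'=0$.
\end{proof}

The two complexes in (1) appear in \cite{Sul}. The complex in (2) for which $H$ is a $3$-cycle with two isolated vertices belongs to an infinite family in \cite{BSnormal}.

\begin{defn}
A complex is \emph{$\gamma$-avoiding} if none of the complexes in Proposition \ref{bad} is a minor of it.
\end{defn}

\begin{prop}\label{nooct}
Let $\calc$ be $\gamma$-avoiding. Then no minor of $\calc$ has the octahedron graph as its $1$-skeleton. If $\dim\calc\le2$, no minor has $1$-skeleton $K_5$.
\end{prop}

\begin{proof}
The second claim follows from items (1) and (2) of the list. Consider a complex whose $1$-skeleton is the octahedron graph. Suppose that two of the four $3$-cycles at a vertex $z$ are not faces. Delete the vertex opposite to $z$, and contract an edge of the equator that lies in neither of these two cycles. The result has $1$-skeleton $K_4$ and at most one triangle. So the $3$-cycles that are not faces are disjoint, and the complex is in item (3).
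\end{proof}

\section{The $1$-Skeleton of a $\gamma$-avoiding Complex}\label{sec:skel}

A graph has treewidth at most three if and only if it has none of four graph minors: $K_5$, the octahedron, the Wagner graph, and the pentagonal prism \cite{APC,ST}. We show that all four are excluded. The facts about adding an edge in the proof below go back to Wagner and Halin.

\begin{lemma}\label{tw}
The $1$-skeleton $G$ of a $\gamma$-avoiding complex of dimension at most two has treewidth at most three.
\end{lemma}

\begin{proof}
If $M$ is a graph minor of $G$, then $\calc$ has a minor whose $1$-skeleton contains $M$ as a spanning subgraph. The octahedron with an extra edge has a $K_5$ minor. So by Proposition \ref{nooct}, neither $K_5$ nor the octahedron is a graph minor of $G$.

Let $M$ be the Wagner graph or the pentagonal prism. We claim that adding any edge to $M$ creates a $K_5$ minor or an octahedron minor. Label the Wagner graph by $\zz/8$, with $i$ adjacent to $i\pm1$ and $i+4$. Label the prism by two $5$-cycles $(a_i)$ and $(b_i)$, with $a_i$ adjacent to $b_i$. Up to symmetry there are five possible new edges.
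\[
\begin{array}{c|c|c}
\text{new edge}&\text{sets to contract}&\text{result}\\ \hline
02&15,\ 34,\ 67&K_5\\
03&12,\ 45,\ 67&K_5\\
a_1a_3&a_2b_2,\ a_4a_5,\ b_3b_4,\ b_5b_1&\text{octahedron}\\
a_1b_2&a_2a_3,\ a_4a_5,\ b_3b_4,\ b_5b_1&\text{octahedron}\\
a_1b_3&a_2a_3,\ b_1b_2,\ a_4a_5b_4b_5&K_5
\end{array}
\]
So if $M$ is a graph minor of $G$, some minor of $\calc$ has $1$-skeleton exactly $M$. That minor has no triangles, because $M$ has no $3$-cycles. Since $M$ has a $K_4$ minor, $\calc$ has the graph $K_4$ as a minor, a contradiction.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\begin{defn}
A complex of dimension at most two is \emph{admissible} if its $1$-skeleton has treewidth at most three and each of its minors with $1$-skeleton $K_4$ has at least two triangles.
\end{defn}

Minors of admissible complexes are admissible.

\begin{thm}\label{main}
For a simplicial complex $\calc$ of dimension at most two, the following are equivalent:
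\begin{enumerate}
\item $\calc$ is normal;
\item $\calc$ has no hole of sample size at most $8$;
\item $\calc$ is $\gamma$-avoiding;
\item $\calc$ is admissible.
\end{enumerate}
\end{thm}

What remains to be proved is that admissible complexes are normal. For the induction we need a stronger statement, in which some edge marginals may be fractional.

Fix a set of edges that are facets of $\calc$ and call them \emph{soft}. All other faces are \emph{hard}. A pair of vertices that is not a hard edge is \emph{loose}. Thus a loose pair is a soft edge or a non-edge, and it lies in no triangle. A triple is \emph{hollow} if its three pairs are hard edges but it is not a face.

\begin{thm}\label{round}
Let $\calc$ be admissible, and let $u$ be a table such that $t_F(u)$ is an integer for every hard face $F$. Then there is an integer table $w$ such that $t_F(w)$ is a rounding of $t_F(u)$ for every face $F$. Moreover, if $F_0$ is one soft edge or hollow triple and $\tau$ is a rounding of $t_{F_0}(u)$, we may require that $t_{F_0}(w)=\tau$.
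\end{thm}

We defer the proof and first describe the plan. A short induction reduces the theorem to the case where $G$ is $3$-connected and no triangle separates $G$. We then work along a tree decomposition with bags of size four. Lemmas \ref{triple} and \ref{conical} describe the separating triples. Lemmas \ref{type01} and \ref{type2} show that the part of the complex behind a triple can realize all integer points of a g-polytope. These polytopes are finally combined at a suitable root bag.

From here through Lemma \ref{type2}, we fix $\calc$ and $u$ as in Theorem \ref{round}. We assume that $G$ is $3$-connected, with at least four vertices, and that no triangle separates $G$.

Since $G$ has treewidth three, it is a spanning subgraph of a $3$-tree $T$. The $4$-cliques of $T$ are the \emph{bags}. If $S$ is a triple in a bag, the components of $T-S$ are the \emph{branches at $S$}, and $S$ is \emph{separating} if there are at least two of them. A branch $K$ at $S$ has a unique vertex $v$, its \emph{head}, such that $S\cup\{v\}$ is a bag. The components of $T[K]-v$ are branches at triples of this bag that contain $v$. They are the \emph{children} of $K$. Likewise, the components of $T-\Omega$ are the \emph{children} of a bag $\Omega$.

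By $3$-connectivity, each vertex of $S$ has a $G$-neighbor in each branch at $S$. It follows by induction that branches are connected in $G$. Also, every non-edge of $G$ in a bag $\Omega$ lies in a triple at which $\Omega$ has a child, since otherwise the other two vertices of $\Omega$ would separate $G$.

Contracting a branch at $S$ into a vertex $s\in S$ makes $s$ adjacent to the other two vertices of $S$. The only triangle it can create is $S$, and it cannot do so if the pair $S\setminus\{s\}$ is loose. We say that a branch \emph{supplies a pair freely} if deleting and contracting its vertices can make that pair an edge without creating a triangle. Different children of a bag can be used independently, and unused children can be deleted. Admissibility gives the following rule.

\begin{quote}
$(\star)$\quad Whenever the children of a bag are used to make the bag a clique, the resulting complex on the bag has at least two triangles.
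\end{quote}

The \emph{type} of a triple that is not a face is its number of loose pairs. Type $0$ means hollow. We write a triple of type $1$ as $(ab;f)$, where $ab$ is loose. We write a triple of type $2$ as $(z;bc)$, where $zb$ and $zc$ are loose. A branch at $(z;bc)$ supplies either one of $zb$ and $zc$ freely, by contraction into $b$ or $c$.

\begin{lemma}\label{triple}
A separating triple $S$ does not have type $3$. If $S=(z;bc)$ and one branch at $S$ is set aside, the other branches cannot be used to make $S$ a clique without creating the triangle $S$. In particular, $zb$ and $zc$ are then non-edges and there are exactly two branches at $S$.
\end{lemma}

\begin{proof}
Contract the branch that is set aside to a vertex $y$. If $S$ has type $2$, the only possible triangle containing $y$ is $ybc$. So making $S$ a clique without a triangle contradicts admissibility. A soft edge in $S$ or a third branch would allow this.

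If $S=abc$ has type $3$, no triangle contains $y$. So it suffices to make $S$ a clique in any way while leaving one branch unused. This is immediate if $S$ contains an edge or there are three branches. Otherwise $a$, which has degree at least three, has two neighbors in one branch $K$. No vertex $x\in K$ separates $a$ from $\{b,c\}$ in $G[K\cup S]$, because $\{a,x\}$ would then separate a neighbor of $a$ from $b$ in $G$. By Menger's theorem there are paths from $a$ to $b$ and from $a$ to $c$ with disjoint nonempty interiors in $K$. Extend the interiors to two disjoint adjacent connected subsets of $K$, and contract these into $b$ and $c$.
\end{proof}

\begin{defn}
A branch at $(ab;f)$ with head $v$ is \emph{conical} if $vf$ is hard, it has no child at $vab$, and for each $s\in\{a,b\}$ one of the following holds:
\begin{enumerate}
\item $vsf$ is a triangle;
\item $vs$ is a non-edge and all children at $(vs;f)$ are conical.
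\end{enumerate}
\end{defn}

There is no child at a triangle, since no triangle separates $G$. So all children of a conical branch are conical. By induction, no soft edge and no hollow triple meets a conical branch.

\begin{lemma}\label{conical}
A branch at $(ab;f)$ that is not conical supplies $ab$ freely.
\end{lemma}

\begin{proof}
We induct on the size of the branch. Let $v$ be its head. If there is a child at $vab$, contract it into $a$ and delete the rest of the branch. This supplies $ab$ freely, since the child has no vertex adjacent to $f$.

Otherwise, after possibly exchanging $a$ and $b$, the triple $vaf$ is not a triangle and one of the following holds: $va$ is an edge, or $va$ is a non-edge and $vf$ is loose, or there is a non-conical child at $(va;f)$. In the second case there is a child at $(v;af)$. So in each case we obtain the edge $va$ without the triangle $vaf$. Obtain the edge $vb$ as well, using a child at $vbf$ if necessary. Contracting $v$ into $b$ now creates $ab$ but not $abf$.
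\end{proof}

A table on a triple $S$ with the same hard marginals as $u$ is determined by the following \emph{coordinates}:
\begin{itemize}
\item the number $t_S$, if $S$ has type $0$;
\item the vector $(t_{ab}^{f=0},t_{ab}^{f=1})$, if $S=(ab;f)$;
\item the $z$-slice over $bc$, if $S=(z;bc)$.
\end{itemize}

\begin{defn}
Let $K$ be a branch at such a triple $S$. An integer table $w$ on $K\cup S$ is \emph{good} if $t_F(w)$ is a rounding of $t_F(u)$ for every face $F\subseteq K\cup S$, except possibly soft edges inside $S$. The branch is \emph{tame} if there is a g-polytope $P_K$ that contains the coordinates of $u$ and whose integer points are all coordinates of good tables.
\end{defn}

In type $0$, tameness says that each rounding of $t_S(u)$ occurs. To construct a good table for a branch with head $v$, it is enough to construct one on the bag $S\cup\{v\}$ whose coordinates on the triple of each child are those of a good table for that child. Gluing does the rest.

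\begin{lemma}\label{box}
If $K$ is conical, every entrywise rounding of the coordinates of $u$ occurs for a good table. In particular, $K$ is tame.
\end{lemma}

\begin{proof}
For each value of $f$, apply Corollary \ref{series} to the table of $a$, $b$ and the head. This rounds the coordinates of all children, so induction applies.
\end{proof}

\begin{lemma}\label{type01}
Let $K$ be a branch at $S$ whose children are tame. Suppose that $S$ has type $0$, or that $S$ has type $1$ and its loose pair is an edge or is supplied freely by another branch at $S$. Then $K$ is tame.
\end{lemma}

\begin{proof}
Let $S=abc$ and let $v$ be the head. By hypothesis $S$ can be made a clique without a triangle and without using $K$. By $(\star)$, every way of making $v$ adjacent to all of $S$ gives at least two triangles containing $v$. We distinguish cases by the number of loose pairs among $va,vb,vc$.

\textbf{Case 1.} None is loose. We may assume that $vac$ and $vbc$ are triangles. Then all children are at $vab$, and if $S$ has type $1$ its loose pair is $ab$. A table on the bag with the given marginals on $vac$ and $vbc$ is determined by the vector $y$ of weights of the cells with $a=b=1$, indexed by $(c,v)$. Nonnegativity says that $y$ lies in a box.

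The remaining conditions ask that the marginal $y_v=(t_{ab}^{v=0},t_{ab}^{v=1})$ lie in a g-polytope in $\rr^2$. In type $1$, take the intersection of the polytopes of the children, or a large box if there are none. In type $0$, take the segment $|y_v|=t_{ab}(u)$, $y_v(1)\in[t_{abv}(u)]$. Lemma \ref{step} gives a g-polytope of vectors $y_c$. In type $1$ this is $P_K$. In type $0$ it is a segment on which $t_S=y_c(1)$ takes each rounding of $t_S(u)$ at an integer point.

\textbf{Case 2.} Only $va$ is loose. One child suffices to create $va$, and it adds at most one triangle. So $vbc$ is a triangle, $va$ is a non-edge, and no child supplies $va$ freely. Thus every child is at a triple of type $1$, and it is conical by Lemma \ref{conical}.

If $S$ has type $1$, we may assume that $ab$ is loose. Then $vab$ has type $2$ and carries no child. So $K$ is conical and Lemma \ref{box} applies.

Suppose that $S$ has type $0$. A table on the bag with marginal $u_{vbc}$ is determined by its $a$-slice $x(v,b,c)$. Put $\theta=t_{abc}$ and $p_{bc}=(-1)^{b+c}x(1,b,c)$. The marginals on $ab$ and $ac$ say that
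\[
x(0,b,c)=n_{bc}+(-1)^{b+c}(\theta-p_{bc})
\]
for fixed integers $n_{bc}$. Up to sign, the coordinates of the children are the differences $p_{b0}-p_{b1}$ and $p_{0c}-p_{1c}$. Require each of these differences, each entry of $x$, and $\theta$ to lie between the floor and the ceiling of its value for $u$. These are integer bounds on the variables $p_{bc},\theta$ and on differences of two of them. Such a system is totally unimodular \cite[Ch.~19]{Sch}. It is satisfied by $u$, so each rounding of $t_S(u)$ is the value of $\theta$ at an integer solution. By Lemma \ref{box}, such a solution extends to a good table.

\textbf{Case 3.} Only $va$ and $vb$ are loose. The bag contains no triangle of $\calc$. A child at $vab$, contracted into $v$, would create both edges and at most one triangle. So there is no such child. Both $vac$ and $vbc$ must therefore become triangles whenever $va$ and $vb$ are made edges. Hence $va$ and $vb$ are non-edges, both triples have type $1$, and all children are conical.

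If $S$ has type $1$, then $S=(ab;c)$ and $K$ is conical. If $S$ has type $0$, let $\sigma$ be a rounding of $t_S(u)=t_{ab}^{c=1}(u)$. Then $t_{ab}(u)-\sigma$ is a rounding of $t_{ab}^{c=0}(u)$. Realize these two values by Corollary \ref{series}, and extend to the children by Lemma \ref{box}.

\textbf{Case 4.} All three are loose. If there is no child, all three are edges and no triangle contains $v$. If there is a child, say at $vab$, contract it into $v$. The pair $vc$ is an edge, or it is supplied freely by a child at a triple of type $2$. We get at most one triangle, so this case does not occur.
\end{proof}

\begin{lemma}\label{slice}
Let $zvc$ be a triple in a bag $\Omega$, with $vc$ hard, and let $L$ be the union of the children of $\Omega$ at $zvc$. Suppose that these children are tame, and that whenever $zvc$ is a clique, in $\calc$ or after using them, it is a triangle. Then there is a g-polytope containing the $z$-slice of $u$ over $vc$, each integer point of which is the $z$-slice of an integer table on $L\cup zvc$ that rounds $t_F(u)$ for all faces $F\subseteq L\cup zvc$.
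\end{lemma}

\begin{proof}
If $zv$ and $zc$ are both edges, then $zvc$ is a triangle and a single point will do. If the triple has type $2$ and carries a child $K$, then by Lemma \ref{triple} it carries no other child and contains no soft edge. Take $P_K$.

In the remaining case we may assume that $zc$ is a non-edge. Any child is at $(zc;v)$, and it is conical by the hypothesis and Lemma \ref{conical}. Take the vectors $x$ whose entries lie between the floors and ceilings of those of the $z$-slice of $u$, and which satisfy $|x|=t_z(u)$ and $x_v(1)\in[t_{zv}(u)]$. They form a g-polytope by Lemma \ref{step}, and its integer points extend to the children by Lemma \ref{box}.
\end{proof}

\begin{lemma}\label{type2}
Let $K$ be a branch at a separating triple $(z;bc)$. If the children of $K$ are tame, then $K$ is tame.
\end{lemma}

\begin{proof}
Let $v$ be the head and let $K'$ be the other branch at $(z;bc)$. We can use $K'$ either to supply one of $zb,zc$ freely, or to create both by contraction into $z$.

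\textbf{Case 1.} Both $vb$ and $vc$ are hard. Contract $K'$ into $z$. The pair $zv$ is an edge, or it is supplied freely by a child at a triple of type $2$. Neither $zvb$ nor $zvc$ becomes a triangle, so $bcv$ is a triangle by $(\star)$.

There cannot be children at both $zvb$ and $zvc$. Otherwise we could contract them into $b$ and $c$ and delete $v$, which makes $zbc$ a clique without a triangle, contrary to Lemma \ref{triple}. So assume that all children are at $zvc$. If they could make $zvc$ a clique without a triangle, we could let $K'$ supply $zb$ freely and violate $(\star)$. Hence Lemma \ref{slice} gives a g-polytope of $z$-slices over $vc$. Lemma \ref{step}, with the box $0\le x\le u_{bcv}$, turns it into the required g-polytope of $z$-slices over $bc$.

\textbf{Case 2.} The pair $vc$ is hard and $vb$ is loose. The bag contains no triangle of $\calc$. Contract $K'$ into $z$. A child at $zvb$ would be at a triple $(b;zv)$, by Lemma \ref{triple}. It would supply $vb$ freely and violate $(\star)$. So there is no such child, and $zv$ is an edge or is supplied freely by a child at $zvc$. By $(\star)$, the pair $vb$ is a non-edge and all children at $(bv;c)$ are conical.

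If $zvc$ could be made a clique without a triangle, we could let $K'$ supply $zb$ freely and create $vb$ from a child at $bcv$. This violates $(\star)$, so Lemma \ref{slice} applies to $zvc$. Apply Lemma \ref{across} to the resulting g-polytope. The tables it produces extend to the children at $(bv;c)$ by Lemma \ref{box}.

\textbf{Case 3.} Both $vb$ and $vc$ are loose. Again the bag contains no triangle. The pair $zv$ is an edge, since otherwise there would be a child at a triple of type $3$. Every child is at a triple of type $2$.

Call a child a \emph{source} of $vb$ if its triple contains $vb$. If $vb$ is an edge, count this edge as a source too. Define the sources of $vc$ in the same way. Each of the two pairs has a source. If they had distinct sources, we could obtain both without a triangle and contract $K'$ into $z$, contrary to $(\star)$. So there is exactly one child $L$, it is at $(v;bc)$, and $vb$ and $vc$ are non-edges. Apply Lemma \ref{pivot}(1) with $Q=bc$ and $P=P_L$.
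\end{proof}

\begin{proof}[Proof of Theorem \ref{round}]
We induct on $\#V$. We may assume that $F_0$ is given whenever a soft edge or a hollow triple exists.

Suppose that a hard face, possibly empty, separates $G$. Apply induction to the induced subcomplexes on the two sides, each including that face. One of them contains the clique $F_0$. The two tables agree on the face, and we glue them.

So assume that no hard face separates $G$. If $\#V\le3$, then $\calc$ is a simplex or a $3$-cycle. The case of a simplex is immediate. For a $3$-cycle with $F_0$ an edge, use Corollary \ref{series}. If $F_0$ is the hollow triple, each cell of a table with the given marginals equals an integer plus or minus $t_{F_0}$, so either rounding gives an integer table.

Now let $\#V\ge4$, so that $G$ is $2$-connected. Suppose that a pair $ab$ separates $G$ into sides $V_1$ and $V_2$, with $V_1\cap V_2=ab$ and $F_0\subseteq V_1$. The pair $ab$ is loose. Let $\calc_i$ be the complex induced on $V_i$, together with $ab$ as a soft edge. It is a minor of $\calc$, obtained by contracting a path through the other side, so it is admissible. Apply induction to $\calc_1$. Then apply it to $\calc_2$, prescribing the value of $t_{ab}$ just obtained, and glue.

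We are left with the setting of the preceding lemmas. Call a bag $\Omega$ a \emph{root} if, for each non-conical branch $K$ that is disjoint from $\Omega$ and lies at a triple $(ab;f)$, either $ab$ is an edge or another branch at that triple is not conical. If $\Omega$ is a root, then all branches disjoint from $\Omega$ are tame. This follows by induction on their size from Lemmas \ref{triple}, \ref{conical}, \ref{box}, \ref{type01} and \ref{type2}.

Any bag $\Omega$ containing $F_0$ is a root. Indeed, if $K$ is disjoint from $\Omega$ and lies at $(ab;f)$, then either $F_0=ab$ or $F_0$ meets another branch at this triple, and that branch is not conical. There are three cases.

\textbf{Case 1.} $F_0$ is a hollow triple. Choose a bag containing it. Every branch at $F_0$ has tame children, so it is tame by Lemma \ref{type01}. Take a good table with $t_{F_0}=\tau$ for each branch, and glue.

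\textbf{Case 2.} $F_0=ab$ is a soft edge. Choose a bag $\Omega=abcv$ containing it.

Suppose that one of $abc$ and $abv$ has type $1$. By Lemma \ref{type01} all branches at this triple are tame. Intersect their polytopes with the plank $t_{ab}\in[t_{ab}(u)]$. The result is a g-polytope in $\rr^2$ that contains the coordinates of $u$, so it has an integer point with $t_{ab}=\tau$. Glue good tables with these coordinates.

Otherwise $abc$ and $abv$ have type $2$ or $3$ and contain a soft edge. By Lemma \ref{triple} they are not separating, so all children of $\Omega$ are at $acv$ or $bcv$. By $(\star)$, both of these triples are triangles whenever $\Omega$ is made a clique.

We claim that $cv$ is hard. If it is loose, then for $s\in\{a,b\}$ the pairs $sc$ and $sv$ can both be obtained without a triangle. Indeed, if one of them is a non-edge, then $scv$ carries a child and has type $2$, so the other is an edge. If $cv$ is an edge, this contradicts $(\star)$. If not, there is a child at $acv$, say. The loose pairs of $acv$ share a vertex, and contracting the child into it makes $acv$ a clique. Again we get at most one triangle. This proves the claim.

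Each of $acv$ and $bcv$ can now be made a clique by contracting a child into $a$ or $b$, if it is not one already. So both satisfy the hypothesis of Lemma \ref{slice}, and we get g-polytopes of $a$-slices and of $b$-slices over $cv$. Lemma \ref{pivot}(2) gives an integer table on $\Omega$ with slices in these polytopes and with $t_{ab}=\tau$. It extends to the children.

\textbf{Case 3.} There is no soft edge and no hollow triple. We first find a root. Consider the non-conical branches at triples of type $1$ at which all other branches are conical. If there are none, every bag is a root. Otherwise choose an inclusion-minimal one, $K$, and let $\Omega$ consist of its triple and its head. A branch disjoint from $\Omega$ is either properly contained in $K$, or it is a conical branch or a descendant of one. So $\Omega$ is a root.

If $\Omega$ has a child at a triple of type $2$, both branches at that triple are tame by Lemma \ref{type2}. Their polytopes share an integer point by Proposition \ref{gpoly}(3), and we glue.

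If $\Omega$ has a non-conical child at a triple of type $1$, there are two non-conical branches at that triple. So Lemma \ref{type01} applies to every branch there. Their polytopes lie in $\rr^2$ and share an integer point, and we glue.

Finally, suppose that all children of $\Omega$ are conical. Each non-edge in $\Omega$ lies in a triple of type $1$, so its ends have a common neighbor in $\Omega$. This leaves three possibilities for $G[\Omega]$.

(a) It has at most one non-edge. Label $\Omega$ so that $acv$ and $bcv$ are triangles. As in Case 1 of Lemma \ref{type01}, a table is given by a $2\times2$ matrix $y(c,v)$. By total unimodularity we can round its entries, row sums and column sums simultaneously. The row and column sums are the coordinates of the children if $ab$ is a non-edge, and they give the marginals on the triangles $abc$ and $abv$ otherwise. Lemma \ref{box} completes the table.

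(b) It has at least two non-edges, and a vertex $f$ is adjacent to all others. Choose a non-edge $ab$. The triple $\Omega\setminus\{f\}$ has type at least $2$ and carries no child. Hence every branch at $(ab;f)$ is conical, including the one whose head is in $\Omega$. Apply Lemma \ref{box} with one common rounding, and glue.

(c) It is a $4$-cycle, with non-edges $ab$ and $cd$. Let $n$ be an integer array on $\Omega$, possibly with negative entries, with the same edge marginals as $u$. The arrays with these marginals are
\[
n(a,b,c,d)+(-1)^{a+b+c+d}\big(p(c,d)-q(a,b)\big)
\]
for arbitrary functions $p$ and $q$. Indeed, these arrays have the right marginals and form an affine space of dimension $7=16-9$. Up to sign and an integer constant, each entry, and each entry of a three-way marginal, is a difference of two of the eight values of $p$ and $q$. By total unimodularity we can round all of them simultaneously. Lemma \ref{box} completes the table.
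\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2). Propositions \ref{minor} and \ref{bad} show that (2) implies (3). Lemma \ref{tw} and item (1) of Proposition \ref{bad} show that (3) implies (4). Theorem \ref{round}, with no soft edges, shows that (4) implies (1).
\end{proof}

\begin{cor}
The sixteen complexes of Proposition \ref{bad} are exactly the minor-minimal non-normal complexes of dimension at most two. Normality of a complex of dimension at most two can be decided in linear time.
\end{cor}

\begin{proof}
We must check that no complex in the list is a proper minor of another. Those in (3) are planar, so the only issue is a minor with $1$-skeleton $K_4$. For a complex in (2), such a minor contains the triangles on some four vertices, so it has at least two.

For a complex in (3), use primes for opposite vertices. Suppose that three vertices of the minor are singletons $x,y,z$. The fourth contains two of $x',y',z'$, say $x'$ and $y'$, and at most one of $zxy$, $zyx'$, $zxy'$ is missing. Otherwise the four sets are $x$, $y$, $x'z$, $y'z'$ up to symmetry, and at most two of $xyz$, $xyz'$, $xzy'$, $yx'z'$ are missing. In both cases the minor has at least two triangles.

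Treewidth at most three can be tested in linear time \cite{Bod}. Having a fixed complex as a minor is a monadic second-order property, so it can then be tested in linear time as well \cite{Cou}.
\end{proof}

\begin{ex}
A triangulated connected closed surface with $n$ vertices has at least $3n-6$ edges, with equality only for the sphere. A graph of treewidth three has at most $3n-6$ edges, with equality only for $3$-trees. So a normal surface is the boundary of a stacked $3$-polytope. Each tetrahedron of the stacking must have two triangles on the boundary, so the tetrahedra form a path. Conversely, the four sets defining a $K_4$ minor always meet a common tetrahedron, by the Helly property of subtrees of a tree. Hence the normal surfaces are exactly the boundaries of paths of tetrahedra.
\end{ex}

Sullivant showed that a facet $F$ can be removed from a normal complex without losing normality if $t_F$ has coefficient $0$ or $\pm1$ in every facet inequality of the marginal cone. He asked whether this condition is necessary \cite[Section 3]{Sul}. Here the cone is written in the coordinates $(t_{F'})_{F'\in\calc}$, and inequalities have coprime integer coefficients.

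\begin{cor}
Let $\calc$ be a normal complex of dimension at most two, and let $F$ be a facet with at least two vertices. If $\calc\setminus\{F\}$ is normal, then $t_F$ has coefficient $0$ or $\pm1$ in every facet inequality of the marginal cone of $\calc$.
\end{cor}

\begin{proof}
Suppose that $k\,t_F+\ell\ge0$ is a facet inequality with $|k|\ge2$, where $\ell$ involves the other coordinates. The corresponding facet of the cone projects onto a full-dimensional cone in those coordinates. The integer points of this cone generate the lattice, so at one of them $\ell$ is not divisible by $k$. This gives a table $u$ on the facet for which $t_F(u)$ is the only non-integral coordinate. Apply Theorem \ref{round} with $F_0=F$, to $\calc$ if $F$ is an edge and to $\calc\setminus\{F\}$ if $F$ is a triangle. Both roundings of $t_F(u)$ come from tables, and one of them violates the inequality.
\end{proof}

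\section{Normality of Higher-Dimensional and Non-Binary Models}\label{sec:non}

The proof of Theorem \ref{round} depends on the bags having four vertices and on the variables being binary. The obstructions in Section \ref{sec:avoid} apply to every hierarchical model, and they give the following restriction.

\begin{thm}\label{bounded}
For each $k$ there is a constant $c(k)$ with the following property. If every face of $\calc$ has at most $k$ vertices and $\cala_{\calc,\bfd}$ is normal for some $\bfd$, then the $1$-skeleton of $\calc$ has treewidth at most $c(k)$.
\end{thm}

\begin{proof}
The binary model is a face of the model with levels $\bfd$, so $\calc$ is normal. It is therefore $\gamma$-avoiding. By Proposition \ref{nooct}, the octahedron graph cannot be obtained from $G$ by deleting vertices and contracting edges. That is, it is not an induced minor of $G$.

Suppose that a minor of $\calc$ has $1$-skeleton $K_n$. Its faces have at most $k$ vertices, so the constant table of sample size $2^k$ has integral marginals. An integer table with these marginals gives $n$ vectors in $\{\pm1\}^{2^k}$ that are orthogonal to each other and to the all-ones vector. Hence $n<2^k$.

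For graphs that exclude a fixed planar graph as an induced minor, treewidth is bounded by a function of the order of the largest complete minor \cite{CDD}. The theorem follows.
\end{proof}

Thus, for normal models of bounded dimension, one can decide whether given marginals come from a table of counts in polynomial time, although the table has exponentially many cells. By gluing, it is enough to solve a linear program for consistent real tables on the bags of a tree decomposition.

Sullivant's theorem gives one excluded minor for $k=2$, and Theorem \ref{main} gives sixteen for $k=3$. The infinite families in \cite{BSnormal} have unbounded dimension. This leaves the following question.

\begin{ques}
For each $k$, are there only finitely many minor-minimal non-normal complexes whose faces have at most $k$ vertices?
\end{ques}

\end{document}
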